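\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\tvv}{\tilde{\mathbf{v}}}
\newcommand{\M}{\mathcal{M}}

\title{\bf The Winner Beats the Average: \\ Short Proofs for Distortion with Cardinal Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A voting mechanism that sees only rankings may elect an alternative of very low social welfare. In 2019, Amanatidis, Birmpas, Filos-Ratsikas and Voudouris showed that a few questions about the underlying values repair this. With $m$ alternatives, their deterministic mechanism $k$-ARV asks $O(k\log m)$ value queries per agent and has distortion $O(m^{1/(k+1)})$. We prove this theorem, for the same mechanism and with the same constant, by summing a single inequality over the agents. Summing that inequality over the alternatives also gives the version for comparison queries and unit-sum values, now for every $k$ and with no separate estimation procedure. Finally, we replace the inductive proof of the accompanying lower bound by one averaging step.
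\end{abstract}

\section{Introduction}
Voters are usually asked to rank the alternatives, and not to say how much they like each of them. If the aim is to maximize the \emph{social welfare}, the total value of the agents for the winner, then this economy has a price. \citet{PR06} measured it by the \emph{distortion}, the largest factor by which the welfare of the winner can fall short of the optimum. The price is high. Even if the values of each agent add up to $1$, rankings alone force distortion $\Omega(m^2)$ on deterministic mechanisms \citep{CNPS17} and $\Omega(\sqrt m)$ on randomized ones \citep{BCHLPS15}, where $m$ is the number of alternatives.

\citet{ABFV21} proposed supplementing the rankings with a few queries about the values. Their main theorem (Theorem~4 in their paper) concerns a mechanism called \emph{$k$-Acceptable Range Voting}, or $k$-ARV. It states that, for arbitrary non-negative values, $k$-ARV makes $O(k\log m)$ value queries per agent and has distortion $O(m^{1/(k+1)})$. In particular, $O(\log^2 m)$ queries per agent are enough for constant distortion. The purpose of this paper is to give a simpler proof of that theorem.

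\subsection{Our Contributions}
Mechanism $k$-ARV rounds every value down to a geometric grid of ratio $\lambda=m^{1/(k+1)}$, and elects the alternative that is best for the rounded, or \emph{simulated}, values. Our proof, in Section~\ref{sec:main}, rests on the following observation about one agent at a time.
\begin{quote}
\emph{Consider the lottery that picks a given alternative $j$ with probability $1/2$, and a uniformly random alternative otherwise. The simulated value of any agent for this lottery is at least a $1/(2\lambda)$ fraction of her true value for $j$.}
\end{quote}
No lottery has more simulated welfare than the winner, and the theorem follows.

The original proof uses a third valuation profile, obtained by truncating the true one, and a third alternative that is optimal for it. It divides the agents according to whether their value for the true optimum survives the truncation. One group is handled by a chain of five inequalities passing through the third alternative. The other is divided again by favorite alternative, and each part is charged to the winner. The lottery above is the same for all agents, so we need no auxiliary profile, no intermediate optimum, and neither partition of the agents.

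The observation also removes the additional work that \citet{ABFV21} need for comparison queries. They first estimate the top value of each agent, by a procedure that has its own analysis and costs $O(\log^2 m)$ queries whatever $k$ is. In Section~\ref{sec:comparison} we show that it is enough to rescale the simulated values so that they add up to $1$. This costs no queries, and so the entire trade-off carries over to comparison queries.

In Section~\ref{sec:lower} we turn to their general lower bound, originally proved by an induction over the positions of the rankings. We obtain a stronger bound from two valuation profiles and one averaging step. Table~\ref{tab:results} compares the statements. None of our proofs relies on an external result.

\begin{remark}[What is inherited]
Mechanism $k$-ARV and the bound $2m^{1/(k+1)}$ are due to \citet{ABFV21}. So is the insight that there are two losses to control, one from rounding and one from discarding small values. Our contribution to the main theorem is to express both losses in one linear inequality, which can then be summed in either direction.
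\end{remark}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
{\small
\begin{tabular}{|l|c|c|}
\hline
\textbf{Queries per agent} & \textbf{\citet{ABFV21}} & \textbf{This paper}\\ \hline
$O(k\log m)$ value, upper bound & $2m^{1/(k+1)}$ & $2m^{1/(k+1)}$ [Theorem~\ref{thm:main}]\\ \hline
$O(k\log m)$ comparison, upper bound & $O(1)$ for $k=\log m$ & $4m^{1/(k+1)}$ for all $k$ [Theorem~\ref{thm:comparison}]\\ \hline
$q$ value, lower bound & $\Omega\big(m^{1/(2q+2)}/q\big)$ & $\Omega\big(m^{1/q}/q+m^{1/(2q-1)}\big)$ [Corollary~\ref{cor:lower}]\\ \hline
\end{tabular}}
\caption{Distortion bounds for deterministic mechanisms. Only the row on comparison queries assumes unit-sum values.}
\label{tab:results}
\end{table}

\subsection{Related Work}
The closest work is that of \citet{ABFV21}, whose analysis of $k$-ARV is the simplest earlier proof of the theorem that we know of. The same authors later applied geometric thresholds and binary search to one-sided matching \citep{ABFV22}. Mixing with the uniform lottery is a familiar device in this area; for instance, the randomized rule of \citet{BCHLPS15} picks a uniformly random alternative half of the time. Here the lottery appears only in the analysis.

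Better trade-offs have since been obtained with other mechanisms. \citet{ES25} achieve distortion $O(q\,m^{1/q})$ with $q$ value queries per agent, building on results about stable committees. This is optimal for constant $q$, but the bound never drops below order $\log m$. Very recently, \citet{AFV26} achieved distortion $1+\varepsilon$, for any constant $\varepsilon>0$, with $O(\log m)$ queries per agent. Their mechanism improves on the guarantee of $k$-ARV, at the cost of more machinery: on top of geometric thresholds, it keeps two scores for each alternative, guides its searches by weights derived from these scores, and is analyzed through a potential function. We do not reprove either of these upper bounds.

On the negative side, \citet{ABFV24} proved a lower bound of $\Omega(m^{1/q})$ for constant $q$. \citet{CF24} proved a lower bound of $\Omega(m^{1/(3q)})$, which shows that constant distortion requires $\Omega(\log m)$ queries. Our argument in Section~\ref{sec:lower} yields both. It combines the tree-like profile of \citet{ABFV21} with the idea, used by \citet{CF24}, of raising the unqueried values and then averaging.

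\section{The model}\label{sec:model}
Let $N$ be a finite set of agents and $A$ a set of $m\ge2$ alternatives. A \emph{valuation profile} $\vv=(v_{ij})_{i\in N,j\in A}$ lists the value $v_{ij}\ge0$ of each agent for each alternative. It is \emph{unit-sum} if $\sum_{j}v_{ij}=1$ for all $i$; we assume this only where we say so. The social welfare of $j$ is $\SW(j\,|\,\vv)=\sum_{i}v_{ij}$. Each agent ranks the alternatives by non-increasing value, with ties resolved by a fixed order. We write $t_i$ for the first alternative in the ranking of $i$, and $v_i^*$ for her value for it. Logarithms are in base $2$.

\begin{definition}
A \emph{value query} $(i,j)$ reveals $v_{ij}$. A \emph{comparison query} $(i,j,j',c)$, where $c\ge0$, reveals whether $v_{ij}\ge c\,v_{ij'}$.
\end{definition}

\begin{definition}
A \emph{mechanism} $\M$ is a deterministic procedure that reads the rankings, asks queries adaptively, and elects an alternative $\M(\vv)$. Its \emph{distortion} is the supremum of
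\[
\frac{\max_{j\in A}\SW(j\,|\,\vv)}{\SW(\M(\vv)\,|\,\vv)}
\]
over all profiles with $m$ alternatives and any number of agents, where $0/0$ counts as $1$.
\end{definition}

\section{Bounding the Distortion via a Single Inequality}\label{sec:main}
Fix an integer $k\ge1$ and let $\lambda=m^{1/(k+1)}$. The mechanism $k$-ARV of \citet{ABFV21} works as follows.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Mechanism $k$-ARV}
\begin{enumerate}
\item Ask each agent $i$ for $v_i^*$. For each $\ell=1,\dots,k$, find by binary search on her ranking the alternatives that she values at $v_i^*/\lambda^\ell$ or more.
\item Set $\tv_{i,t_i}=v_i^*$. For $j\ne t_i$, let $\tv_{ij}$ be the largest of the numbers $v_i^*/\lambda,\dots,v_i^*/\lambda^k,0$ that does not exceed $v_{ij}$.
\item Elect any alternative $z$ that maximizes $\SW(z\,|\,\tvv)$.
\end{enumerate}
\end{minipage}}
\end{center}

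\begin{theorem}[\citealp{ABFV21}]\label{thm:main}
Mechanism $k$-ARV asks at most $1+k\lceil\log m\rceil$ value queries per agent, and its distortion is at most $2m^{1/(k+1)}$.
\end{theorem}

\begin{proof}
The alternatives that meet a threshold form one of the $m$ non-empty prefixes of the ranking, so each search takes at most $\lceil\log m\rceil$ queries. These prefixes and the top values determine $\tvv$.

For every agent $i$ and alternative $j$,
\begin{equation}\label{eq:key}
\tv_{ij}\;\le\; v_{ij}\;\le\;\lambda\Big(\tv_{ij}+\frac1m\sum_{a\in A}\tv_{ia}\Big).
\end{equation}
Indeed, values are rounded down, and a value of at least $v_i^*/\lambda^k$ loses a factor of at most $\lambda$. Any other value is below $v_i^*/\lambda^k=\lambda v_i^*/m$, and $v_i^*$ is one of the terms of the sum.

Now add up \eqref{eq:key} over the agents. Since $z$ maximizes the simulated welfare, every $j\in A$ satisfies
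\[
\SW(j\,|\,\vv)\le\lambda\Big(\SW(j\,|\,\tvv)+\frac1m\sum_{a\in A}\SW(a\,|\,\tvv)\Big)\le2\lambda\,\SW(z\,|\,\tvv)\le2\lambda\,\SW(z\,|\,\vv).\qedhere
\]
\end{proof}

Taking $k=1$ and $k=\lceil\log m\rceil$ gives the two ends of the trade-off.

\begin{corollary}
Distortion at most $2\sqrt m$ is achievable with $O(\log m)$ value queries per agent, and distortion at most $4$ with $O(\log^2m)$ value queries per agent.
\end{corollary}

The short proof gives almost nothing away. \citet{ABFV21} showed that the distortion of $k$-ARV is $\Omega(\lambda)$, and the next example shows that even the factor $2$ is asymptotically right.

\begin{theorem}\label{thm:tight}
The distortion of $k$-ARV is at least $\big(2-O(1/\sqrt m)\big)\,m^{1/(k+1)}$, uniformly in $k$.
\end{theorem}

\begin{proof}
Let $p=\lambda/m=\lambda^{-k}$, and note that $p\le1/\sqrt m$. Fix $\theta\in(1/\lambda,1)$ and an alternative $x$. For each $a\ne x$ create two agents, who have value $0$ for everything except $a$ and $x$:
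\begin{itemize}
\item the first has value $p$ for $a$ and $\theta p$ for $x$, so her simulated value for $x$ is $p/\lambda=1/m$;
\item the second has value $1-p$ for $a$ and $\theta p(1-p)$ for $x$, so her simulated value for $x$ is $0$.
\end{itemize}
Every $a\neq x$ has true and simulated welfare $1$, whereas $x$ has simulated welfare $(m-1)/m$. Hence the winner has welfare $1$. The true welfare of $x$ is $(m-1)\theta p(2-p)=\theta\lambda(1-1/m)(2-p)$. Let $\theta\to1$.
\end{proof}

\subsection{Comparison Queries via the Same Inequality}\label{sec:comparison}
As \citet{ABFV21} observed, the searches of $k$-ARV can be run with the comparison queries $(i,j,t_i,\lambda^{-\ell})$. If $v_i^*>0$, this reveals the ratios $\tv_{ij}/v_i^*$, though not $v_i^*$ itself. The ratios suffice to compute
\[
w_{ij}=\frac{\tv_{ij}}{s_i},\qquad\text{where } s_i=\sum_{a\in A}\tv_{ia},
\]
because the unknown factor $v_i^*$ cancels. Let \emph{normalized $k$-ARV} be the mechanism that does this and elects an alternative $z$ maximizing $\SW(z\,|\,\ww)$.

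\begin{theorem}\label{thm:comparison}
For unit-sum profiles, normalized $(2k+1)$-ARV asks at most $(2k+1)\lceil\log m\rceil$ comparison queries per agent and no value queries, and its distortion is at most $4m^{1/(k+1)}$.
\end{theorem}

\begin{proof}
There are $2k+1$ searches per agent, and now $\lambda=m^{1/(2k+2)}$. Adding up \eqref{eq:key} over the \emph{alternatives} gives $s_i\le1\le2\lambda s_i$. Therefore
\[
\tv_{ij}\le w_{ij}\le2\lambda\,\tv_{ij}\le 2\lambda\,v_{ij}.
\]
In particular, the upper bound in \eqref{eq:key} remains true with $\ww$ in place of $\tvv$. Adding it up over the agents as before, we get $\SW(j\,|\,\vv)\le2\lambda\,\SW(z\,|\,\ww)\le4\lambda^2\,\SW(z\,|\,\vv)$ for every $j\in A$.
\end{proof}

\begin{corollary}
For unit-sum profiles, distortion at most $4\sqrt m$ is achievable with $O(\log m)$ comparison queries per agent, and distortion at most $8$ with $O(\log^2m)$ comparison queries per agent.
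\end{corollary}

\section{Lower Bounds}\label{sec:lower}
We return to unrestricted values and consider arbitrary mechanisms. The plan is to start from a profile in which all relevant alternatives are tied, let the mechanism choose, and then raise values that it has not seen. The profile consists of two disjoint parts, so this can be done without helping the winner.

\begin{theorem}\label{thm:lower}
For all integers $d>q\ge1$, every mechanism that asks at most $q$ value queries per agent has distortion at least $\frac18\big(1-\frac qd\big)\,m^{1/(d-1)}$.
\end{theorem}

\begin{proof}
Let $b=\lfloor(m/4)^{1/(d-1)}\rfloor$. If $b<2$, then $m^{1/(d-1)}<8$ and the claimed bound is below $1$. So assume that $b\ge2$, in which case $b\ge\frac12(m/4)^{1/(d-1)}\ge\frac18m^{1/(d-1)}$.

Take two disjoint complete $b$-ary trees, with leaves at height $0$ and roots at height $d-1$. Together they have fewer than $4b^{d-1}\le m$ nodes. The alternatives are these nodes, plus dummies that bring the total to $m$. Place one agent at each leaf. In the profile $\vv$, she has value $b^{-h}$ for the node of height $h$ on the path from her leaf to the root, for $h=0,\dots,d-1$, and value $0$ for everything else. A node of height $h$ lies on $b^h$ paths, so every node has welfare $1$.

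Run the mechanism on $\vv$. Let $z$ be the winner, and let $T$ be a tree that does not contain $z$. Consider the pairs $(i,j)$ in which $i$ is an agent of $T$ and $j$ is a node on her path. Fix $\beta\in(1,b)$, and form $\vv'$ by multiplying $v_{ij}$ by $\beta$ for each such pair that was not queried. Values still decrease strictly along each path, so the rankings are unchanged. So are the answers to all the queries asked. Hence $z$ also wins on $\vv'$, and $\SW(z\,|\,\vv')\le1$.

Each agent of $T$ belongs to $d$ pairs, of which at most $q$ were queried. Thus at least a $1-q/d$ fraction of all pairs were raised, and the same must hold for the pairs containing some node $x$. All pairs containing $x$ have equal value in $\vv$, so $\SW(x\,|\,\vv')\ge\beta(1-q/d)$. Let $\beta\to b$.
\end{proof}

The choices $d=q+1$ and $d=2q$ give the following statement, which implies Theorems~7 and~8 of \citet{ABFV21}.

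\begin{corollary}\label{cor:lower}
Every mechanism that asks at most $q\ge1$ value queries per agent has distortion at least
\[
\max\Big\{\frac{m^{1/q}}{8(q+1)},\ \frac{m^{1/(2q-1)}}{16}\Big\}.
\]
In particular, one query per agent leaves distortion $\Omega(m)$, and constant distortion requires $\Omega(\log m)$ queries per agent.
\end{corollary}

\section{Conclusions and Open Questions}
The guarantee of $k$-ARV follows from one inequality about a single agent, and so does its counterpart for comparison queries. The distortion argument uses nothing about the mechanism beyond \eqref{eq:key} and the choice of the winner. It therefore applies to any other way of eliciting simulated values that satisfy this inequality.

Two questions seem natural. First, the lower bound $\Omega(m^{1/q}/q)$ and the upper bound $O(q\,m^{1/q})$ of \citet{ES25} are a factor of order $q^2$ apart, and we do not know the optimal distortion when $q$ lies strictly between constant and logarithmic. Second, it would be interesting to know whether constant distortion with $O(\log m)$ queries, as achieved by \citet{AFV26}, can be obtained by averaging alone, without a potential function.

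\end{document}
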